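\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\J{\mathcal{J}}
\def\G{\mathcal{G}}
\def\c{\mathbf{c}}
\def\Cp{\mathbf{Cap}}
\def\Es{\mathbf{Es}}
\def\d{\mathrm{d}}

\title[Yaglom theorem for CBRW with arbitrary offspring law]{Yaglom theorem for critical branching random walk with an arbitrary offspring law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a critical branching random walk on $\Z^d$, $d\ge3$, which starts far from a finite set and is conditioned to visit it. Chen and Lin found the limit law of the number of visits when the offspring number $\xi$ has finite variance. We remove this assumption. For jumps with enough moments, we determine all offspring laws for which the number of visits, divided by its conditional mean, has a non-zero limit, and we identify the limits. In $\Z^4$, for centered jumps with $2+\varepsilon$ moments, the limit is exponential if and only if $\E[\xi(\xi-1)\log_+(n/\xi)]$ is slowly varying in $n$. This includes offspring laws for which the non-spatial Yaglom theorem fails.
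\end{abstract}

\maketitle

\section{Introduction}

Yaglom's theorem says that a critical Galton--Watson process with finite variance, conditioned to be alive at a late time and divided by its conditional mean, is approximately exponential. Zolotarev \cite{Zol} and Slack \cite{S68} found other limits when the variance is infinite, and Slack \cite{S72} then characterized the offspring laws for which a limit exists.

For a critical branching random walk (CBRW), one can condition on reaching a distant set instead of surviving for a long time. Chen and Lin \cite{CL} recently proved the counterpart of Yaglom's theorem in this setting. The present paper proves the counterpart of Slack's characterization. In dimensions $d\ge4$, the spatial criterion turns out to differ from the classical one.

\subsection{Context}

Le Gall and Merle \cite{LGM} asked for the limit law of the number of visits to the origin by a CBRW which starts far away and is conditioned to hit it. Their question puts no condition on the offspring law other than criticality. Accordingly, we let $\xi$ have a law $\{p_k\}_{k\ge0}$ on $\Z_+$ satisfying only
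\begin{equation}\label{off}
\E[\xi]=1,\qquad p_1<1,
\end{equation}
and we put $\psi(s):=\E[(1-s)^\xi]-1+s$ for $s\in[0,1]$. Throughout, $d\ge3$. The jump law $\mu$ is centered, its support generates $\Z^d$, and
\begin{equation}\label{jump}
\sum_{z}\|z\|^\gamma\mu(z)<\infty\quad\text{for some }\gamma>\max(2,d-2).
\end{equation}

Under $\P_x$, the CBRW starts from one particle at $x$. Particles reproduce independently according to $\{p_k\}$, and each child is displaced from its parent by an independent jump of law $\mu$. Let $Z_\T(B)$ be the total number of particles ever located in $B$, and write $Z_\T(z)=Z_\T(\{z\})$. Fix a nonempty finite set $K\subset\Z^d$. Let $L_K$ count the pioneers, that is, the particles in $K$ with no strict ancestor in $K$.

Let $(S_n)$ be the random walk with jump law $\mu$, and $g(x,z)=\sum_n\P_x(S_n=z)$ its Green function. Let $\Es_K(z)=\P_z(S_n\notin K\ \forall n\ge1)$ and $\Cp(K)=\sum_{z\in K}\Es_K(z)$. With $\Gamma$ the covariance matrix of $\mu$, we use the notation of \cite{CL},
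\[
\J(x)=\sqrt{x\cdot\Gamma^{-1}x/d},\qquad \c_d=\frac{\pmb\Gamma(d/2)}{d^{d/2-1}(d-2)\pi^{d/2}\sqrt{\det\Gamma}},
\]
and we set
\[
G(x):=\c_d\J(x)^{2-d},\qquad \beta:=\frac2{d-2},\qquad \chi:=\frac{2d\,\c_d^{\beta}}{(d-2)^2}.
\]
The hitting probability and the conditional mean are
\[
u_K(x):=\P_x(Z_\T(K)\ge1),\qquad m_K(x):=\E_x[Z_\T(K)\mid Z_\T(K)\ge1]=\frac{\sum_{z\in K}g(x,z)}{u_K(x)}.
\]
All limits in law below are taken under $\P_x(\cdot\mid Z_\T(K)\ge1)$ as $\|x\|\to\infty$.

Suppose first that $\xi$ has finite variance $\sigma^2$. Then the asymptotics of $u_K$ were obtained by Le Gall and Lin \cite{LL} and Zhu \cite{Zhu1,Zhu3}. The main theorem of \cite{CL} states that, for $d=4$ and $\mu$ symmetric with finite support, $Z_\T(K)/(2\sigma^2\c_4|K|\log\J(x))$ converges to an exponential variable, jointly with $L_K$. That paper also proves convergence without normalization for $d\ge5$, and convergence to a local time of the Brownian snake for $d\le3$.

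For $\xi$ in a stable domain of attraction, Aurillard \cite{Aur} proved that $u_K$ is asymptotically proportional to $G$ above the critical dimension, and also at that dimension under a summability condition. Hou and Zhu \cite{HZ} studied the maximal displacement and the total progeny for stable branching.

The model for our results is the theorem of Slack \cite{S68,S72}. The size of generation $n$, conditioned to be positive and divided by its conditional mean, has a non-degenerate limit if and only if $\psi$ is regularly varying at $0$ with an index $1+b\in(1,2]$. The limit $Y_b$ is then given by
\[
\E[e^{-\theta Y_b}]=1-(1+\theta^{-b})^{-1/b}.
\]
In particular, $Y_1$ is exponential with mean one.

\subsection{Main results}

Define
\[
I_4(n):=\tfrac12\E\big[\xi(\xi-1)\log_+(n/\xi)\big],\qquad
I_d(n):=\pmb\Gamma(-1-\beta)\,\E\big[\xi^{d/(d-2)};\xi\le n\big]\quad(d\ge5).
\]
Given a function $a(x)\to\infty$ and a random variable $Y$, we shall prove statements of the form
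\begin{equation}\label{joint}
u_K(x)\sim\frac{G(x)}{a(x)},\qquad
\frac1{a(x)}\Big(\frac{L_K}{\Cp(K)},\,(Z_\T(z))_{z\in K}\Big)\xrightarrow{\mathrm{(d)}}(Y,Y,\dots,Y).
\end{equation}
They imply that $m_K(x)\sim|K|a(x)$ and $Z_\T(K)/m_K(x)\to Y$ in law. We begin with dimension four.

\begin{theorem}\label{4d}
Let $d=4$ and assume \eqref{off} and \eqref{jump}. Then $Z_\T(K)/m_K(x)$ converges in law to $Y_1$ if and only if $I_4$ is slowly varying at infinity. In that case \eqref{joint} holds with $Y=Y_1$ and
\[
a(x)\sim2\c_4\,I_4\big(a(x)\J(x)^2\big).
\]
\end{theorem}

The last relation determines $a(x)\to\infty$ up to asymptotic equivalence. For finite variance, $I_4(n)\sim\frac{\sigma^2}2\log n$, so $a(x)\sim2\sigma^2\c_4\log\J(x)$. Thus Theorem \ref{4d} contains Theorem 1.1 and Corollary 1.2 of \cite{CL}.

With infinite variance, every higher dimension can be critical too.

\begin{theorem}\label{highd}
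Let $d\ge5$ and assume \eqref{off} and \eqref{jump}.
\begin{enumerate}
\item If $\E[\xi^{d/(d-2)}]<\infty$, then $u_K(x)/G(x)$ has a limit in $(0,\infty)$, and $(L_K,(Z_\T(z))_{z\in K})$ converges in law without normalization.
\item $Z_\T(K)/m_K(x)$ converges in law to $Y_\beta$ if and only if $I_d$ is unbounded and slowly varying. In that case \eqref{joint} holds with $Y=Y_\beta$ and $a(x)^\beta\sim\beta\chi I_d(a(x)/G(x))$.
\end{enumerate}
\end{theorem}

Next comes the case where the dimension is low relative to the offspring law. Suppose that $\psi$ is regularly varying at $0$ with index $\alpha\in(1,2]$, and that $\alpha<1+\beta=d/(d-2)$. Put $\nu:=\beta/(\alpha-1)>1$. For small $y>0$, define $V(y)$ by
\begin{equation}\label{Vlow}
\chi\,\psi(V(y))/V(y)=\nu(\nu-1)y^\beta.
\end{equation}

\begin{theorem}\label{lowd}
In this situation, assume \eqref{off}, \eqref{jump} and
\begin{equation}\label{tail}
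\mu(\{\|z\|>r\})=o\big(r^{-2}V(r^{2-d})\big),\qquad r\to\infty.
\end{equation}
Then \eqref{joint} holds with $a(x)=G(x)/V(G(x))$ and $\E[e^{-\theta Y}]=1-W_\theta(1)$. Here $W_\theta$ is the unique nonnegative solution of
\begin{equation}\label{power}
W''(z)=\nu(\nu-1)z^{-2-\beta}W(z)^\alpha\quad(z>0),\qquad W(0)=0,\quad W'(\infty)=\theta.
\end{equation}
\end{theorem}

A finite moment of order larger than $2\alpha/(\alpha-1)$ implies \eqref{tail}. For $d=3$ and finite variance, \eqref{tail} is the condition $\mu(\{\|z\|>r\})=o(r^{-4})$ used in \cite{CL}. Our last theorem says that this list of limits is complete.

\begin{theorem}\label{conv}
Assume \eqref{off} and \eqref{jump}. If $Z_\T(K)/m_K(x)$ converges in law to a limit which is not almost surely zero, then one of the following holds:
\begin{itemize}
\item[(H)] $d\ge5$ and $\E[\xi^{d/(d-2)}]<\infty$;
\item[(C)] $d\ge4$ and $I_d$ is unbounded and slowly varying;
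\item[(L)] $\psi$ is regularly varying at $0$ with an index $\alpha\in(1,2]$ such that $\alpha<d/(d-2)$.
\end{itemize}
\end{theorem}

The three conditions can be merged into one.

\begin{corollary}\label{cor}
Assume \eqref{off}, and let $\mu$ have finite moments of all orders. Then $Z_\T(K)/m_K(x)$ has a limit in law which is not almost surely zero if and only if
\[
s\longmapsto\int_s^1\psi(t)\,t^{-2-\beta}\,\d t
\]
is regularly varying at $0$ with an index in $(-\beta,0]$.
\end{corollary}

\subsection{Further discussions}

In $\Z^4$, if $p_k\sim ck^{-3}$, then the limit remains exponential, but now $a(x)\sim2c\,\c_4(\log\J(x))^2$.

The condition of Theorem \ref{4d} is strictly weaker than Slack's condition for an exponential limit. To see this, let $n_j=2^{j^2}$ and $p_{n_j}=\varepsilon2^jn_j^{-2}$ for $j\ge1$, with $\varepsilon$ small. Put the remaining mass on $\{0,1\}$ so that \eqref{off} holds. For $n_j\le n<n_{j+1}$ and $j\ge2$,
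\[
nI_4'(n)=\tfrac12\E[\xi(\xi-1);\xi\le n]\asymp2^j,\qquad I_4(n)\ge c\,j2^j.
\]
So $I_4$ is slowly varying, and the number of visits is asymptotically exponential. However, $\xi$ has all moments of order less than $2$, and its truncated variance asymptotically doubles at each $n_j$. Hence $\psi$ is not regularly varying, and the generation sizes have no Yaglom limit in Slack's sense.

As in \cite{S72}, our necessity statements concern normalization by the conditional mean. We do not classify other normalizations, and we do not treat $d\le2$, where this mean is infinite. We also make no claim that \eqref{jump} and \eqref{tail} are optimal.

The moment computations and the $L_2$-Wasserstein argument of \cite{CL} need a finite variance. We use instead the semilinear equation satisfied by the Laplace transform. For Brownian motion this is a classical approach to hitting problems; see \cite{SF,DIP,BHJ}, and \cite{Ver} for the power nonlinearities, including the critical exponent $d/(d-2)$. The function $\Phi$ of Section \ref{nec} is related to the radial branching mechanism of Hesse and Kyprianou \cite{HK}. Two points make the approach work here. The first is a comparison between the lattice equation and a radial one that is valid for every critical offspring law (Proposition \ref{approx}). The second is a rigidity property of the radial equation, obtained from a functional equation of Levi-Civita type.

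\subsection{Outline of the paper}

Section \ref{prel} collects the tools and proves Proposition \ref{approx}. Sections \ref{hd}, \ref{cd} and \ref{ld} establish convergence under (H), (C) and (L), respectively. Section \ref{nec} proves all the converse statements. The proofs of some preliminary lemmas are in Appendix \ref{app}.

We write $f\asymp f'$ when $f/f'$ is bounded above and below by positive constants. The constants $C$ may change from line to line. For regular variation we use Potter's bounds, Karamata's theorem, asymptotic inversion, the monotone density theorem and the smooth variation theorem \cite[Theorems 1.5.6, 1.5.11, 1.5.12, 1.7.2, 1.8.2]{BGT}.

\section{Preliminaries}\label{prel}

\subsection{The branching mechanism}

Extend $\psi$ by $0$ on $(-\infty,0)$, and affinely with slope $\psi'(1)$ on $(1,\infty)$. On $[0,\infty)$, the derivative $\psi'$ is concave and nondecreasing, with $\psi'(0)=0$ and $\psi'\le1$. It follows that
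\begin{equation}\label{psi}
0<t\psi(s)\le\psi(ts)\le t^2\psi(s),\qquad s>0,\ t\ge1.
\end{equation}
Put
\[
\ell(s):=\psi(s)s^{-1-\beta},\qquad\Lambda(s):=\int_s^\infty\ell(t)\frac{\d t}t<\infty.
\]
By \eqref{psi}, $\Lambda(s)-\Lambda(2s)\asymp\ell(s)$. Therefore
\begin{equation}\label{sv}
\Lambda\text{ is slowly varying at }0\iff\ell(s)=o(\Lambda(s))\text{ as }s\to0.
\end{equation}

\begin{lemma}\label{taub}
Condition {\rm(H)} holds if and only if $\Lambda$ is bounded. Condition {\rm(C)} holds if and only if $\Lambda$ is unbounded and slowly varying at $0$, and then $\Lambda(1/n)\sim I_d(n)$.
\end{lemma}

\subsection{Results for random walk on $\Z^d$}

The walk is irreducible, since $\mu$ is centered and generates $\Z^d$. Write $Pf(x)=\sum_z\mu(z)f(x+z)$ and $Q_x=x+[-\frac12,\frac12)^d$. For an integrable $\varphi\ge0$ on $\R^d$, set
\[
\varphi^\sharp(x):=\int_{Q_x}\varphi,\qquad\G\varphi(x):=\sum_zg(x,z)\varphi^\sharp(z).
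\]
Then $\G\varphi-P\G\varphi=\varphi^\sharp$, and $\G\varphi$ tends to $0$ at infinity. The first estimate below is of a classical type; see \cite{Uch}.

\begin{lemma}\label{green}
There is $\delta\in(0,1]$ such that, for all $x\ne0$ and all $\varphi$ as above,
\begin{gather*}
|g(x,0)-G(x)|\le C\|x\|^{2-d-\delta},\\
\Big|\G\varphi(x)-\int G(x-z)\varphi(z)\,\d z\Big|\le C\|x\|^{2-d-\delta}\Big(\int\varphi+\|x\|^d\sup_{\|z\|\ge\|x\|/2}\varphi(z)\Big).
\end{gather*}
\end{lemma}

\begin{lemma}\label{max}
Let $A\subset\Z^d$ be finite, and let $v,B:\Z^d\to\R$ tend to $0$ at infinity. Suppose that $Pv-v=\psi(Pv)$ outside $A$. If $PB-B\le\psi(PB)$ outside $A$ and $B\ge v$ on $A$, then $B\ge v$ everywhere. The same holds with these three inequalities reversed.
\end{lemma}

\begin{proof}
The map $s\mapsto s-\psi(s)$ is nondecreasing and $1$-Lipschitz. So $w=(v-B)_+$ satisfies $w\le Pw$ everywhere, and $w(x)\le\E_x[w(S_n)]\to0$ by transience. For the reversed statement, take $w=(B-v)_+$.
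\end{proof}

\subsection{A radial equation}

Let $\mathcal L=\frac12\sum_{i,j}\Gamma_{ij}\partial_i\partial_j$. For a function $W$ of one variable, direct computation gives
\begin{equation}\label{radial}
\mathcal L[W(G)]=\chi^{-1}G^{2+\beta}W''(G)\quad\text{on }\R^d\setminus\{0\}.
\end{equation}
Moreover, the image of Lebesgue measure under $G$ is $\chi y^{-2-\beta}\d y$. For $q>0$, $c\in(0,\chi]$ and $y_0\in(0,\infty]$, we are thus led to the problem
\begin{equation}\label{ode}
W''(y)=c\,\mathbf 1_{\{y\le y_0\}}\,y^{-2-\beta}\psi(W(y)),\qquad W(0)=0,\quad W'(\infty)=q.
\end{equation}

We shall often use an elementary \emph{comparison argument}. Suppose that $W_1(0)=W_2(0)=0$, and that $(W_2-W_1)''\ge0$ wherever $W_2>W_1$. If $W_2-W_1$ is positive at some point, then by convexity its slope stays above a positive constant from that point on. So $W_2(z)\le W_1(z)$ implies $W_2\le W_1$ on $[0,z]$, and $W_2'(\infty)\le W_1'(\infty)$ implies $W_2\le W_1$ everywhere.

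\begin{lemma}\label{exist}
Problem \eqref{ode} has a unique solution $W$. It is convex, $q$-Lipschitz, and positive on $(0,\infty)$. The function $\varphi:=(c/\chi)\mathbf 1_{\{G\le y_0\}}\psi(W(G))$ satisfies
\begin{equation}\label{newton}
\int\varphi\le q,\qquad W(G(x))=qG(x)-\int G(x-z)\varphi(z)\,\d z.
\end{equation}
\end{lemma}

Denote by $U_q$ the solution with $c=\chi$ and $y_0=\infty$. The comparison argument and \eqref{psi} show that $U_q$ is nondecreasing in $q$, that $U_q/q$ is nonincreasing in $q$, and that the solution of \eqref{ode} satisfies $W\ge U_q$.

For a solution of \eqref{ode}, put $\zeta:=yW'/W-1\ge0$ and $D:=(W')^{-\beta}$. On $(0,y_0)$, differentiation gives
\begin{equation}\label{D}
\frac{\d D}{\d y}=\beta c\,(1+\zeta)^{-2-\beta}\,\frac{\d}{\d y}\Lambda(W).
\end{equation}
Integrating from $y$ to $\infty$, we get in particular
\begin{equation}\label{Dbound}
q^{-\beta}\le U_q'(y)^{-\beta}\le q^{-\beta}+\beta\chi\Lambda(U_q(y)).
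\end{equation}

\subsection{Approximation of the Laplace transform}

Fix nonnegative weights $\theta_*$ and $(\theta_z)_{z\in K}$, not all zero, and set
\begin{gather*}
X:=\theta_*L_K+\sum_{z\in K}\theta_zZ_\T(z),\qquad q_X:=\theta_*\Cp(K)+\sum_{z\in K}\theta_z,\\
v_\lambda(x):=\E_x[1-e^{-\lambda X}]\le u_K(x).
\end{gather*}
By decomposing at the first generation, we see that both $v=v_\lambda$ and $v=u_K$ satisfy
\begin{equation}\label{eq}
Pv-v=\psi(Pv)\quad\text{outside }K.
\end{equation}
The many-to-one formula and the last-exit decomposition give
\[
H(x):=\E_x[X]=\sum_{z\in K}g(x,z)\big(\theta_*\Es_K(z)+\theta_z\big).
\]
Thus $PH=H$ outside $K$, and $H(x)=q_XG(x)+O(\|x\|^{2-d-\delta})$.

\begin{proposition}\label{approx}
For every $\varepsilon>0$ there are $\lambda_0,R>0$ such that
\[
|v_\lambda(x)-U_{\lambda q_X}(G(x))|\le\varepsilon\lambda G(x)\qquad\text{for }\lambda\le\lambda_0,\ \|x\|\ge R.
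\]
\end{proposition}

\begin{proof}
Let $U=U_{\lambda q_X}$ and $\varphi=\psi(U(G))$. The function $\varphi$ is nonincreasing in $\J$ and has integral at most $\lambda q_X$. Hence $\varphi(z)\le C\lambda\|z\|^{-d}$. Define
\[
B:=\lambda H-\G\varphi,\qquad B^\pm:=B\pm\varepsilon\lambda g(\cdot,0).
\]
Outside $K\cup\{0\}$ we have $PB^\pm-B^\pm=\varphi^\sharp$. By Lemma \ref{green}, \eqref{newton} and the Lipschitz property of $U$, for all large $\|x\|$ and uniformly in $\lambda$,
\begin{equation}\label{Bclose}
|B(x)-U(G(z))|+\varphi^\sharp(x)\le C\lambda\|x\|^{2-d-\delta},\qquad z\in Q_x.
\end{equation}
So there is a finite set $A\supset K\cup\{0\}$, independent of $\lambda$, such that $PB^-(x)\le U(G(z))\le PB^+(x)$ for $x\notin A$ and $z\in Q_x$. Applying $\psi$ and integrating over $Q_x$, we obtain
\[
\psi(PB^-)\le\varphi^\sharp\le\psi(PB^+)\quad\text{outside }A.
\]

Now fix $x\in A$ and let $\lambda\to0$. By dominated convergence, $v_\lambda(x)=\lambda H(x)+o(\lambda)$. Also $\varphi/\lambda\le\psi(\lambda q_XG)/\lambda\to0$ pointwise, and $\varphi(z)/\lambda\le C\min(\|z\|^{2-d},\|z\|^{-d})$. Dominated convergence again gives $\G\varphi(x)=o(\lambda)$. Hence $B^-\le v_\lambda\le B^+$ on $A$ for small $\lambda$. Lemma \ref{max} extends these inequalities to $\Z^d$. Together with \eqref{Bclose}, this proves the claim with $2\varepsilon$ in place of $\varepsilon$.
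\end{proof}

The proposition reduces \eqref{joint} to a property of $U_q$ and an upper bound on $u_K$.

\begin{lemma}\label{crit}
Let $V$ be a positive function with $V(y)/y\to0$ as $y\to0$. Suppose that
\begin{gather}
\lim_{y\to0}U_{\theta V(y)/y}(y)/V(y)=h(\theta)\quad\text{for all }\theta>0,\qquad h(\infty)=1,\label{c1}\\
\limsup_{\|x\|\to\infty}u_K(x)/V(G(x))\le1.\label{c2}
\end{gather}
Then \eqref{joint} holds with $a=G/V(G)$ and $\E[e^{-\theta Y}]=1-h(\theta)$.
\end{lemma}

\begin{proof}
Proposition \ref{approx} gives $v_{1/a(x)}(x)/V(G(x))\to h(q_X)$. Since $v_\lambda\le u_K$ and $q_X$ can be taken arbitrarily large, \eqref{c2} yields $u_K\sim V(G)$. Consequently
\[
\E_x[e^{-X/a(x)}\mid Z_\T(K)\ge1]\to1-h(q_X).
\]
As $h(\theta)\le\theta$, the continuity theorem for Laplace transforms applies.
\end{proof}

\section{Occupation times under (H): proof of Theorem \ref{highd}(1)}\label{hd}

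Here $\Lambda(0+)<\infty$, so $\ell(s)\to0$ as $s\to0$. Write $v_\infty=u_K$, and let $f=v_\lambda-Pv_\lambda$ for some $\lambda\in(0,\infty]$. We have $Pv_\lambda\le\sum_{z\in K}g(\cdot,z)\le CG$. By \eqref{eq} and \eqref{psi}, $|f(z)|\le C\psi(G(z))$ for large $\|z\|$. Therefore $f$ is summable and $f(z)=o(\|z\|^{-d})$.

The function $v_\lambda-\sum_zg(\cdot,z)f(z)$ is harmonic and tends to $0$ at infinity, so it vanishes. In $\sum_zg(x,z)f(z)$, the terms with $\|z-x\|\le\|x\|/2$ contribute $o(G(x))$. Dominated convergence for the other terms gives
\[
v_\lambda(x)/G(x)\longrightarrow C_\lambda:=\sum_zf(z).
\]
By \eqref{Dbound}, $U_q'(0+)\sim q$ as $q\to0$. Proposition \ref{approx} then shows that $C_\lambda>0$ for small $\lambda$, whence $C_\infty>0$. It follows that
\[
\E_x[e^{-X}\mid Z_\T(K)\ge1]\longrightarrow1-C_1/C_\infty.
\]
Finally $C_1\le q_X$, because $v_1\le H$. So the limit tends to $1$ as the weights tend to $0$, and the continuity theorem gives the joint convergence. \qed

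\medskip

In this regime $m_K(x)\to|K|/C_\infty$. The limit of $Z_\T(K)/m_K(x)$ is therefore bounded below by a positive constant.

\section{Occupation times in the critical regime (C)}\label{cd}

Assume (C), so that $\Lambda$ is unbounded and slowly varying. For small $y$, define $V(y)$ by
\[
V(y)\big(\beta\chi\Lambda(V(y))\big)^{1/\beta}=y.
\]
By \eqref{sv}, the left-hand side is an increasing function of $V$ near $0$. Thus $V$ is well defined and regularly varying with index $1$, and $V(y)/y\to0$. By Lemma \ref{taub}, $a=G/V(G)$ satisfies $a^\beta\sim\beta\chi I_d(a/G)$. For $d=4$ we have $\beta=1$ and $\chi=2\c_4$, so this is the relation in Theorem \ref{4d}.

To prove the ``if'' parts of Theorems \ref{4d} and \ref{highd}(2), it suffices to check \eqref{c1} with $h(\theta)=(1+\theta^{-\beta})^{-1/\beta}$, and \eqref{c2}.

\subsection{Asymptotics of the radial solutions}

The function $\ell$ may be very irregular, so the next lemma relies only on averages of $\ell$.

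\begin{lemma}\label{asym}
As $y\to0$, the solution of \eqref{ode} satisfies $W(y)\sim(\chi/c)^{1/\beta}V(y)$. Moreover, uniformly in $q\in(0,1]$,
\begin{equation}\label{unif}
\big(y/U_q(y)\big)^\beta\sim q^{-\beta}+\beta\chi\Lambda(U_q(y)).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar\ell(s)=s^{-1}\int_0^s\ell$. By \eqref{sv} and Karamata's theorem, $\bar\ell=o(\Lambda)$ at $0$. On $(0,y_0)$ we use $s=W(y)$ as the variable. The function $N=yW'-W=s\zeta$ vanishes at $0$, and
\[
\frac{\d N}{\d s}=\frac{c\,(s/y)^\beta\ell(s)}{1+\zeta}.
\]
Hence $\d N/\d s\le c(s/y)^\beta\ell(s)$ and $N\,\d N/\d s\le cs(s/y)^\beta\ell(s)$. Since $s/y$ is nondecreasing, integration gives
\[
\zeta\le c(s/y)^\beta\bar\ell(s),\qquad\zeta^2\le2c(s/y)^\beta\bar\ell(s).
\]
Now $(y/s)^\beta=(1+\zeta)^\beta D$, so $\zeta(1+\zeta)^{1+\beta}\le3c\bar\ell/D$. Put $\varrho:=D/\Lambda$ and $\varepsilon(s):=12c\bar\ell(s)/\Lambda(s)$, which tends to $0$. Then
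\begin{equation}\label{zeta}
(1+\zeta)^{2+\beta}\le1+(2+\beta)\zeta(1+\zeta)^{1+\beta}\le1+\varepsilon/\varrho.
\end{equation}
By \eqref{D}, $\d D/\d\Lambda\ge\beta c\varrho/(\varrho+\varepsilon)$. Therefore $\varrho$ is a nondecreasing function of $\Lambda$ wherever $\varrho+\varepsilon\le\beta c$.

Choose $s_0\in W((0,y_0))$ such that $\varepsilon\le\beta c/2$ on $(0,s_0]$. It follows that $\varrho(s)\ge\min(\varrho(s_0),\beta c/2)$ for $s\le s_0$. Now \eqref{zeta} shows that $\zeta\to0$ as $s\to0$, and \eqref{D} gives
\[
(y/s)^\beta\sim D(s)=D(s_0)+(\beta c+o(1))\Lambda(s).
\]
The first assertion follows by asymptotic inversion.

For $W=U_q$ we can take $s_0$ independent of $q$. By \eqref{Dbound}, $\varrho(s_0)\ge1/\Lambda(s_0)$ for $q\le1$, and $D(s_0)-q^{-\beta}$ is bounded. So all the estimates are uniform in $q\le1$. Since $U_q(y)\le y$, we obtain \eqref{unif}.
\end{proof}

\begin{proof}[Proof of \eqref{c1}]
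Take $q=\theta V(y)/y$ and $w=U_q(y)/V(y)\le\theta$. Then \eqref{unif} reads
\[
w^{-\beta}\sim\theta^{-\beta}+\frac{\Lambda(wV(y))}{\Lambda(V(y))}.
\]
By Potter's bounds, the last ratio is at most $2\max(1,w^{-\beta/2})$ for small $y$. So $w$ stays away from $0$, the ratio tends to $1$, and $w\to(1+\theta^{-\beta})^{-1/\beta}$.
\end{proof}

\subsection{Upper bound on the hitting probability}

\begin{proof}[Proof of \eqref{c2}]
Fix $c<\chi$ and $q=2/\min_{x\in K}g(x,0)$. Let $W$ and $\varphi$ be as in Lemma \ref{exist}, with a small $y_0$ to be chosen, and put
\[
B:=qg(\cdot,0)-\G\varphi.
\]
We have $W\ge U_q$, where $U_q\sim V$ by Lemma \ref{asym}. We also have $\varphi\le\psi(qG)\le CG^{1+\beta}\Lambda(qG)$. Since $V(y)/y$ and $\Lambda$ are slowly varying, for large $\|x\|$ and uniformly in $y_0$,
\[
W(G(x))\ge\|x\|^{2-d-\delta/4},\qquad\varphi(x)\le\|x\|^{-d+\delta/4}.
\]
By Lemma \ref{green} and \eqref{newton}, both $B(x)$ and $PB(x)=B(x)+\varphi^\sharp(x)$ therefore equal
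\[
W(G(z))+O(\|x\|^{2-d-3\delta/4})=(1+o(1))W(G(z)),
\]
uniformly in $z\in Q_x$ and in $y_0$. In view of \eqref{psi} and $c<\chi$, there is $R$, independent of $y_0$, such that
\[
PB(x)-B(x)=\varphi^\sharp(x)\le\psi(PB(x))\qquad\text{for }\|x\|\ge R.
\]

As $y_0\to0$, the support of $\varphi$ moves to infinity, while $\int\varphi\le q$. So we can fix $y_0$ such that $\varphi^\sharp=0$ on $\{\|x\|<R\}$ and $\G\varphi\le1$ on $K$. Then $PB-B\le0$ on $\{\|x\|<R\}$, and $B\ge1$ on $K$. Lemmas \ref{max} and \ref{asym} give
\[
u_K\le B\sim W(G)\sim(\chi/c)^{1/\beta}V(G).
\]
Letting $c\uparrow\chi$ completes the proof.
\end{proof}

\section{Occupation times under (L): proof of Theorem \ref{lowd}}\label{ld}

The function $V$ of \eqref{Vlow} is regularly varying with index $\nu>1$. We again apply Lemma \ref{crit}.

\begin{proof}[Proof of \eqref{c1}]
The function $W_{y,\theta}(z):=U_{\theta V(y)/y}(yz)/V(y)$ vanishes at $0$, has slope $\theta$ at infinity, and solves
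\[
W''=z^{-2-\beta}\Psi_y(W),\qquad\Psi_y(w):=\nu(\nu-1)\frac{\psi(V(y)w)}{\psi(V(y))}.
\]
As $y\to0$, $\Psi_y(w)\to\nu(\nu-1)w^\alpha$ locally uniformly. Fix $\alpha'\in(\alpha,1+\beta)$. Potter's bounds and the linear growth of $\psi$ at infinity give $\Psi_y(w)\le C(1+w^{\alpha'})$. Hence $0\le\theta-W_{y,\theta}'(z)\le Cz^{\alpha'-1-\beta}$ for $z\ge1$, uniformly in small $y$. The $W_{y,\theta}$ are $\theta$-Lipschitz, so they have limit points, and these solve \eqref{power}. That problem has at most one solution, by the comparison argument. Thus $W_{y,\theta}(1)\to h(\theta):=W_\theta(1)$.

The function $z^\nu$ solves the differential equation in \eqref{power}. By comparison, $W_\theta$ increases with $\theta$ to a non-zero solution $W_\infty\le z^\nu$ of this equation. Uniqueness gives $t^{-\nu}W_\theta(tz)=W_{\theta t^{1-\nu}}(z)$, so $W_\infty(z)=bz^\nu$ for some $b>0$. The equation forces $b=b^\alpha$, and hence $h(\infty)=1$.
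\end{proof}

\begin{proof}[Proof of \eqref{c2}]
By the smooth variation theorem, there is a smooth positive function $\tilde V$ on $(0,\infty)$ such that, as $y\to0$,
\[
\tilde V(y)\sim V(y),\qquad y^i\tilde V^{(i)}(y)/\tilde V(y)\to\nu(\nu-1)\cdots(\nu-i+1)\quad(i\ge1).
\]
Fix $\varepsilon>0$, and choose $\eta>0$ so small that
\[
b:=\frac{(\nu+\eta)(\nu+\eta-1)}{\nu(\nu-1)}<(1+\varepsilon)^{\alpha-1}.
\]
For $t>0$ put $F_t=\tilde V(G)(1+\varepsilon+tG^\eta)$ and $B=\min(1,F_t)$, with $B(0)=1$. Let $k(x)=\psi(\tilde V(G(x)))/\tilde V(G(x))$. By \eqref{Vlow}, $k\sim\chi^{-1}\nu(\nu-1)G^\beta\asymp\|x\|^{-2}$. All the following estimates, as $\|x\|\to\infty$, are uniform in $t$.

By \eqref{radial}, $\mathcal LF_t\le(b+o(1))kF_t$. On the ball of radius $\|x\|/2$ around $x$, the derivatives of $F_t$ of order $i\le3$ are $O(\|x\|^{-i}F_t(x))$. Since $\mu$ is centered with finite variance, Taylor's formula and \eqref{tail} give
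\begin{align*}
PB(x)&\le\sum_{\|z\|\le\|x\|/2}\mu(z)F_t(x+z)+\mu(\{\|z\|>\|x\|/2\})\\
&\le F_t(x)+(b+o(1))k(x)F_t(x).
\end{align*}
On the other hand, $\psi(s)/s$ is nondecreasing and regularly varying with index $\alpha-1$. Hence $\psi(F_t)\ge((1+\varepsilon)^{\alpha-1}+o(1))kF_t$. So there is $R$, independent of $t$, such that $PB-F_t\le\psi(F_t)$ on $\{\|x\|\ge R\}$.

This implies $PB-B\le\psi(PB)$ on the same set. Indeed, the inequality is trivial where $PB\le B$. Elsewhere $B<1$, so $B=F_t$ and $\psi(F_t)\le\psi(PB)$. Finally, take $t$ so large that $B=1$ on $K\cup\{\|x\|<R\}$. Lemma \ref{max} gives $u_K\le B\sim(1+\varepsilon)V(G)$, and $\varepsilon$ is arbitrary.
\end{proof}

\section{Necessity: proof of Theorem \ref{conv}}\label{nec}

Suppose that $Z_\T(K)/m_K(x)\to Y$ in law, with $\P(Y>0)>0$. By Lemma \ref{taub} we may assume that $\Lambda$ is unbounded. We must then prove (C) or (L).

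Let $h(\theta)=\E[1-e^{-\theta Y}]$. Fatou's lemma gives $\E[Y]\le1$. So $h$ is smooth, increasing and strictly concave on $(0,\infty)$, with $h<1$ and $0<h'(0)\le1$. The function $\hat h(\theta):=h(\theta)/\theta$ has a negative derivative and tends to $0$ at infinity.

\subsection{Rescaling along a ray}

Take $X=Z_\T(K)/|K|$, so that $q_X=1$. We have $U_\lambda'(0+)=0$, since otherwise the unboundedness of $\Lambda$ would give $\int_0^1U_\lambda''=\infty$. Also $(1-e^{-\lambda/|K|})u_K\le v_\lambda$. Proposition \ref{approx} therefore shows that $u_K=o(G)$.

For $j\ge1$ put $x_j=(j,0,\dots,0)$ and
\begin{gather*}
y_j=G(x_j),\qquad s_j=u_K(x_j),\qquad a_j=y_j/s_j\to\infty,\\
\Psi_j(w)=\chi y_j^{-\beta}\psi(s_jw)/s_j,\qquad\kappa_j=\Psi_j(1)=\chi a_j^{-\beta}\ell(s_j).
\end{gather*}
The function $W_{j,\theta}(z):=U_{\theta/a_j}(y_jz)/s_j$ is convex and $\theta$-Lipschitz, vanishes at $0$, and solves $W''=z^{-2-\beta}\Psi_j(W)$. Since $m_K(x_j)\sim|K|a_j$, the assumed convergence and Proposition \ref{approx} give
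\begin{equation}\label{hyp}
W_{j,\theta}(1)\longrightarrow h(\theta),\qquad\theta>0.
\end{equation}
The sequence $(\kappa_j)$ is bounded, by \eqref{psi}, \eqref{hyp} and the inequality
\[
1\ge\int_1^2W_{j,1}''\ge2^{-2-\beta}\Psi_j(W_{j,1}(1)).
\]

By \eqref{eq} and the concavity of $s-\psi(s)$, we have $u_K\ge(1-p_0)Pu_K$ everywhere. Irreducibility then gives $s_{j+1}\asymp s_j$, and hence $\kappa_{j+1}\asymp\kappa_j$. In particular, there is $c_0>0$ such that each small $s>0$ can be written as
\begin{equation}\label{gaps}
s=ws_j,\qquad c_0\le w\le h(1)/2,
\end{equation}
where $j\to\infty$ as $s\to0$.

\begin{lemma}\label{zero}
If $\kappa_j\to0$, then {\rm(C)} holds.
\end{lemma}

\begin{proof}
By \eqref{psi}, $W_{j,1}''\to0$ locally uniformly on $(0,\infty)$. Hence $W_{j,1}(z)\to h(1)z$, and $W_{j,1}'(1)\to h(1)<1$ by convexity. Inequality \eqref{Dbound}, with $q=1/a_j$ and $y=y_j$, reads
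\[
a_j^\beta\big(W_{j,1}'(1)^{-\beta}-1\big)\le\beta\chi\Lambda(s_jW_{j,1}(1)).
\]
So $a_j^\beta\le C\Lambda(s_jh(1)/2)$ for large $j$. For $s$ as in \eqref{gaps}, we obtain
\[
\ell(s)\le C\ell(s_j)\le C\kappa_ja_j^\beta\le C\kappa_j\Lambda(s)=o(\Lambda(s)).
\]
We conclude by \eqref{sv} and Lemma \ref{taub}.
\end{proof}

\subsection{Rigidity of the limiting equation}

On the interval $(0,h(\infty))$, define smooth functions $\Phi$ and $\Phi_*$ by
\[
\Phi(h(\theta)):=h(\theta)-\theta h'(\theta),\qquad\Phi_*(s):=(\Phi(s)-s)\Phi'(s).
\]
They depend only on the law of $Y$. We have $\Phi>0$, and $\Phi(s)=o(s)$ as $s\to0$.

Suppose that $\kappa_j$ has a positive limit along a subsequence. The $\Psi_j$ are convex and satisfy \eqref{psi}. So along a further subsequence they converge, locally uniformly on $[0,\infty)$, to a locally Lipschitz function $\Psi$ which also satisfies \eqref{psi}.

\begin{proposition}\label{rigid}
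For every such $\Psi$ there are $\alpha\in(1,2]$ with $\alpha<1+\beta$, and $b>0$, such that on $(0,h(\infty))$,
\begin{equation}\label{final}
\Psi(s)=bs^\alpha=\Big(\frac{1+\beta-\alpha}{\alpha-1}\Big)^2\Big(\frac{\beta}{1+\beta-\alpha}\Phi(s)+\Phi_*(s)\Big).
\end{equation}
The pair $(\alpha,b)$ does not depend on the subsequence.
\end{proposition}

\begin{proof}
\emph{Step 1: the form of the limit solutions.} Along the subsequence, every limit point of $W_{j,\theta}$ solves
\[
W''=z^{-2-\beta}\Psi(W),\qquad W(0)=0,\quad W(1)=h(\theta).
\]
By the comparison argument, this determines it on $[0,1]$; call it $W_\theta$. If $W_\theta$ vanished at some $z>0$, it would vanish on $[0,z]$, and then on $[0,1]$ by uniqueness for the Cauchy problem. So $W_\theta$ is positive and strictly convex on $(0,1]$, and
\begin{equation}\label{between}
0<W_\theta(z)/(\theta z)\le\hat h(\theta).
\end{equation}

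Fix $z\in(0,1]$. Since $y_{i+1}/y_i\to1$, we can choose $i=i(j)\ge j$ with $y_i/y_j\to z$. Let $\Theta(q,y)=U_q(y)/(qy)$, which is nonincreasing in $q$. For every $\theta>0$,
\[
\Theta(\theta/a_j,y_i)\to W_\theta(z)/(\theta z),\qquad\Theta(\theta/a_i,y_i)\to\hat h(\theta),
\]
where the second limit is \eqref{hyp}. Let $M\in[0,\infty]$ be a limit point of $a_i/a_j$. By the monotonicity of $\Theta$, the first limit is $0$ if $M=\infty$, and it is at least $\hat h(0+)$ if $M=0$. Both cases contradict \eqref{between}. So the first limit is $\hat h(\theta M)$ for all $\theta$, and $M\ge1$.

Taking $\theta=1$ shows that $M=M(z)=\hat h^{-1}(W_1(z)/z)$. This is a $C^2$ function on $(0,1]$. With $T(z):=z/M(z)$, we have proved that
\begin{equation}\label{form}
W_\theta(z)=T(z)\,h(\theta M(z)),\qquad\theta>0,\ z\in(0,1].
\end{equation}
The function $T$ is continuous, with $T(z)\le z$ and $T(1)=1$. Hence its range is $(0,1]$.

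As $\theta\to0$, \eqref{form} gives $W_\theta(z)/\theta\to h'(0)z$. On the other hand, $(W_\theta/\theta)''\ge\Psi'(0)z^{-2-\beta}W_\theta/\theta$. Passing to the limit in the sense of distributions shows that $\Psi'(0)=0$.

\smallskip
\emph{Step 2: a functional equation.} Put $\zeta(z):=zT'(z)/T(z)-1=-zM'(z)/M(z)$ and $s=h(\theta M(z))$. Differentiating \eqref{form} in $z$, we find
\[
z\,\partial_zs=\zeta(\Phi(s)-s),\qquad zW_\theta'-W_\theta=\zeta T\Phi(s).
\]
By strict convexity, $zW_\theta'-W_\theta>0$, so $\zeta>0$. Apply $z\partial_z$ to the second identity. Its left-hand side becomes $z^2W_\theta''=z^{-\beta}\Psi(Ts)$. Thus, for all $z\in(0,1]$ and $s\in(0,h(\infty))$,
\begin{equation}\label{LC}
\Psi(T(z)s)=z^\beta T\zeta^2\big(\rho(z)\Phi(s)+\Phi_*(s)\big),\qquad\rho:=\frac{z\zeta'/\zeta+1+\zeta}{\zeta}.
\end{equation}

\smallskip
\emph{Step 3: $\rho$ is constant.} Suppose that $\rho(z_1)\ne\rho(z_2)$, and let $E$ be the linear span of $\Phi$ and $\Phi_*$. By \eqref{LC}, $E$ contains $\Psi(t\,\cdot)$ for every $t\in(0,1]$, and it is spanned by $\Psi(T(z_1)\,\cdot)$ and $\Psi(T(z_2)\,\cdot)$. So $E$ is invariant under the dilations $f\mapsto f(t\,\cdot)$, $t\le1$. Being finite-dimensional, it is then invariant under $s\,\d/\d s$. In particular,
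\[
\Phi\Phi'=\Phi_*+s\Phi'\in E.
\]

It also follows that $E$ is the solution space of a constant-coefficient linear equation of order at most two in the variable $\log s$. Its characteristic roots are real, because $\Phi>0$. Hence, as $s\to0$,
\[
\Phi(s)\sim cs^p|\log s|^i,\qquad\Phi\Phi'(s)\sim c^2p\,s^{2p-1}|\log s|^{2i},
\]
with $c>0$ and $i\in\{0,1\}$. Here $p>1$, since $\Phi(s)=o(s)$. So $p$ and $2p-1$ are distinct roots, and $E$ is spanned by $s^p$ and $s^{2p-1}$. Write $\Phi=cs^p+c's^{2p-1}$. The coefficient of $s^{4p-3}$ in $\Phi\Phi'$ must vanish, so $c'=0$.

Now \eqref{LC} says that, for each $z$ and all small $w$,
\[
\Psi(w)=c(\rho-p)z^\beta\zeta^2T^{1-p}\,w^p+c^2p\,z^\beta\zeta^2T^{2-2p}\,w^{2p-1}.
\]
Neither coefficient can depend on $z$. Therefore both $z^\beta\zeta^2T^{2-2p}$ and $(\rho-p)T^{p-1}$ are constant. Logarithmic differentiation of the first gives $z\zeta'/\zeta=(p-1)(1+\zeta)-\beta/2$, that is,
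\[
\rho-p=(p-\beta/2)/\zeta.
\]
Since $p>1\ge\beta/2$, the constancy of the second shows that $T^{p-1}/\zeta$ is constant. But then $z^\beta$ is constant, which is absurd.

\smallskip
\emph{Step 4: identification.} As $\rho$ is constant, \eqref{LC} shows that $\Psi(ts)/\Psi(s)$ depends only on $t\in(0,1]$. Hence $\Psi(s)=bs^\alpha$ on $(0,h(\infty))$. We have $\alpha\le2$ by \eqref{psi}, and $\alpha>1$ because $\Psi'(0)=0$. By \eqref{LC} again, $z^\beta\zeta^2T^{1-\alpha}$ is constant. Thus
\[
\beta+2z\zeta'/\zeta=(\alpha-1)(1+\zeta),\qquad z\zeta'/\zeta=(\rho-1)\zeta-1,
\]
where the second identity is the definition of $\rho$. Eliminating $\zeta'$ gives
\[
(2\rho-1-\alpha)\zeta=\alpha+1-\beta>0.
\]
So $\zeta$ is constant, with $(\alpha-1)(1+\zeta)=\beta$ and $\rho=1+1/\zeta=\beta/(1+\beta-\alpha)$. In particular $\alpha<1+\beta$. Taking $z=1$ in \eqref{LC} gives \eqref{final}.

Suppose that two subsequences give exponents $\alpha_1<\alpha_2$. The corresponding constants satisfy $\rho_1<\rho_2$, and \eqref{final} yields
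\[
(\rho_2-\rho_1)\Phi(s)=b_2's^{\alpha_2}-b_1's^{\alpha_1}
\]
with $b_1',b_2'>0$. The right-hand side is negative for small $s$, which contradicts $\Phi>0$. So $\alpha$ is unique, and \eqref{final} then determines $b$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{conv}]
If $\kappa_j\to0$, Lemma \ref{zero} gives (C). Otherwise Proposition \ref{rigid} applies. Every positive limit point of $(\kappa_j)$ equals $\Psi(1)$ for some $\Psi$ as above, so it is at least $b\,h(1)^\alpha$. Since $\kappa_{j+1}\asymp\kappa_j$, this gap prevents the sequence from having both $0$ and a positive number as limit points. Thus $\liminf\kappa_j>0$, and $\Psi_j(w)\to bw^\alpha$ along the whole sequence, locally uniformly on $(0,h(\infty))$. For $t\in(0,1)$ and $s$ as in \eqref{gaps},
\[
\frac{\psi(ts)}{\psi(s)}=\frac{\Psi_j(tw)}{\Psi_j(w)}\longrightarrow t^\alpha\qquad(s\to0).
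\]
This is (L).
\end{proof}

\begin{proof}[Proof of the ``only if'' parts of Theorems \ref{4d} and \ref{highd}(2)]
Let $d\ge4$ and $Y=Y_\beta$. The Laplace transform of $Y_\beta$ decays only polynomially, so $Y_\beta$ is not bounded away from $0$. By Section \ref{hd}, (H) fails, and $\Lambda$ is unbounded. For $h(\theta)=(1+\theta^{-\beta})^{-1/\beta}$ we have $\Phi(s)=s^{1+\beta}$. The right-hand side of \eqref{final} is then $O(s^{1+\beta})$, which is incompatible with $\alpha<1+\beta$. Hence $\kappa_j\to0$, and Lemma \ref{zero} gives (C).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{taub}, the integral is slowly varying exactly when (H) or (C) holds. The integrand is monotone by \eqref{psi}. So by Karamata's theorem and the monotone density theorem, the integral is regularly varying with index $\alpha-1-\beta\in(-\beta,0)$ exactly when (L) holds with index $\alpha$. Condition \eqref{tail} is automatic here, and the four theorems give the result.
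\end{proof}

\appendix
\section{Proof of the lemmas in Section \ref{prel}}\label{app}

\begin{proof}[Proof of Lemma \ref{taub}]
By \eqref{psi}, $\psi(s)\ge p_0s^2$ on $[0,1]$. So $\Lambda$ is unbounded for $d\le4$, and it is not slowly varying for $d=3$. Now let $d\ge4$.

Put $\psi_k(t)=(1-t)^k-1+kt$. Then $\psi=\E[\psi_\xi]$ and $\psi_0=\psi_1=0$. Moreover $\psi_k(t)\asymp\min(k^2t^2,kt)$ uniformly in $k\ge2$ and $t\in(0,1]$. Hence, for $n\ge1$,
\[
\ell(1/n)\asymp\E[r_\xi(n);\xi\ge2],\qquad r_k(n):=k^{1+\beta}\min\big((k/n)^{1-\beta},(n/k)^\beta\big).
\]
Also $\Lambda(1/n)=\Lambda(1)+\E[A_\xi(n)]$, where $A_k(n)=\int_{1/n}^1\psi_k(t)t^{-2-\beta}\d t$.

For $d=4$, use $\psi_k(t)=\binom k2t^2+O(k^3t^3)$ when $t\le1/k$, and $\psi_k(t)\le kt$ otherwise. This gives
\[
A_k(n)=\tbinom k2\log_+(n/k)+O(r_k(n)).
\]
For $d\ge5$, the bound $\psi_k(t)\le\min(k^2t^2,kt)$ gives
\[
A_k(n)=A_k(\infty)\mathbf 1_{\{k\le n\}}+O(r_k(n)).
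\]
By dominated convergence, as $k\to\infty$,
\[
k^{-1-\beta}A_k(\infty)\to\int_0^\infty(e^{-t}-1+t)t^{-2-\beta}\d t=\pmb\Gamma(-1-\beta).
\]
This proves the assertion about (H).

If (H) fails, then $\Lambda$ and $I_d$ are both unbounded, and
\[
\Lambda(1/n)=(1+o(1))I_d(n)+O(\ell(1/n)).
\]
If $\Lambda$ is slowly varying, \eqref{sv} gives $I_d(n)\sim\Lambda(1/n)$. Conversely, suppose that $I_d$ is slowly varying. It suffices to show that $\ell(1/n)=o(I_d(n))$.

For $d\ge5$, the event $\{2^jn<\xi\le2^{j+1}n\}$, $j\in\Z$, contributes to $\E[r_\xi(n);\xi\ge2]$ at most
\[
C2^{-|j|\min(\beta,1-\beta)}\big(I_d(2^{j+1}n)-I_d(2^jn)\big).
\]
For $d=4$ we use $\E[\xi^2;2\le\xi\le n]\le C(I_4(2n)-I_4(n))$. This bounds the contribution of $\{\xi\le n\}$. It also shows that the event with index $j\ge0$ contributes at most $C2^{-j}(I_4(2^{j+2}n)-I_4(2^{j+1}n))$.

In both cases each term is $o(I_d(n))$. After division by $I_d(n)$, the terms are dominated by a summable sequence, by monotonicity and Potter's bounds. The claim follows.
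\end{proof}

\begin{proof}[Proof of Lemma \ref{green}]
Replacing $\mu$ by $(\mu+\delta_0)/2$ doubles both $g$ and $G$. So for the first estimate we may assume that the walk is aperiodic. Let $\varepsilon=\min(\gamma-2,1)$, and let $\bar p_n$ be the centered Gaussian density with covariance $n\Gamma$. The characteristic function of $\mu$ is $1-\frac12t\cdot\Gamma t+O(\|t\|^{2+\varepsilon})$. Fourier inversion therefore gives the local limit theorem in the form
\[
\sup_x|\P_0(S_n=x)-\bar p_n(x)|\le Cn^{-(d+\varepsilon)/2}.
\]
Put $N=\|x\|^{2-\eta}$, with $\eta>0$ small. A comparison with the integral gives $\sum_{n\ge N}\bar p_n(x)=G(x)+O(\|x\|^{-d})$. The errors for $n\ge N$ sum to $O(N^{(2-d-\varepsilon)/2})$, which is $O(\|x\|^{2-d-\varepsilon/2})$ if $\eta$ is small enough.

For $n<N$, the event $S_n=x$ forces one half of the walk to have displacement at least $\|x\|/2$. Given that half, the other one takes a prescribed value with probability at most $Cn^{-d/2}$. The Fuk--Nagaev inequality \cite[Corollary 1.8]{Nag} gives $\P_0(\|S_k\|\ge r)\le Ckr^{-\gamma}+Ce^{-r^2/(Ck)}$. Hence
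\[
\sum_{1\le n<N}\P_0(S_n=x)\le C\|x\|^{-\gamma}\sum_{1\le n\le\|x\|^2}n^{1-d/2}+CNe^{-\|x\|^\eta/C}.
\]
By \eqref{jump}, this is $O(\|x\|^{2-d-\delta})$ for some $\delta>0$. Since $G$ is even, the first estimate follows.

Consequently $|g(x,z')-G(x-z)|\le C\|x-z\|^{2-d-\delta}$ for all $z'\in\Z^d$ and $z\in Q_{z'}\setminus\{x\}$. Integrating against $\varphi$, separately over $\{\|z-x\|\le\|x\|/2\}$ and its complement, gives the second estimate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exist}]
Uniqueness follows from the comparison argument. For existence, take $\varepsilon>0$ and $b\ge0$. Set $W(y)=by$ on $[0,\varepsilon]$, and continue it as a $C^1$ solution of the differential equation in \eqref{ode}. The function $\psi$ is $1$-Lipschitz and $y^{-1-\beta}$ is integrable at infinity. By Gronwall's lemma, $W'(\infty)$ is finite and continuous in $b$. It vanishes for $b=0$ and is at least $b$, so it equals $q$ for some $b$.

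The resulting functions are convex, with $0\le W'\le q$ and $q-W'(y)\le Cqy^{-\beta}$ uniformly in $\varepsilon$. Any limit point as $\varepsilon\to0$ therefore solves \eqref{ode}. It cannot vanish at a positive point, for it would then vanish identically by uniqueness for the Cauchy problem.

Finally, $\int\varphi=\int_0^\infty W''\le q$. By Newton's theorem, the average of $G(x-z)$ over the ellipsoid $\{G(z)=y\}$, for the measure obtained by disintegrating Lebesgue measure, is $\min(G(x),y)$. Hence
\[
\int G(x-z)\varphi(z)\,\d z=\int_0^\infty\min(G(x),y)W''(y)\,\d y=qG(x)-W(G(x)).\qedhere
\]
\end{proof}

\end{document}
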